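# Matchings of Any Prescribed Weight in Õ(Wn^ω) Time: Graphs, Matroid Parity and Disjoint Paths

Claude

*Autonomous unpublished manuscript*

## Abstract

Cygan, Gabow and Sankowski showed how to find a minimum weight perfect matching in $\tilde O(Wn^\omega)$ time in an $n$-vertex graph with integral weights from $[-W,W]$. We show that this bound needs neither a minimum weight nor a graph. Our randomized algorithms solve the following problems.

- **Finding Perfect Matchings of Prescribed Weight.** For any integer $k$, we find a perfect matching of weight exactly $k$ in $\tilde O(Wn^\omega)$ time. This saves a factor of $n$ over self-reduction. The exponent of $W$ is optimal under SETH, and a smaller exponent of $n$ would speed up triangle detection.
- **Weighted Linear Matroid Parity.** Given $m$ pairs of vectors in dimension $n$, we find a solution of any prescribed size and weight in $\tilde O(Wn^\omega+mn^{\omega-1})$ field operations. This improves the $\tilde O(Wmn^\omega)$ bound of Cheung, Lau and Leung. If each vector has $O(1)$ non-zero entries, the bound becomes $\tilde O(Wn^\omega+m)$.
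- **Disjoint Paths and Trees.** We find shortest disjoint $\mathcal S$-paths, and arborescences of prescribed weight, in $\tilde O(Wn^\omega)$ time.

The algorithms use no dual solution and no blossoms.

## 1 Introduction

The main theorem of Cygan, Gabow and Sankowski [CGS] finds a minimum weight perfect matching in $\tilde O(Wn^\omega)$ time. Their algorithm first uses the Baur–Strassen theorem to identify the edges that lie in some optimal matching. It then recovers the blossoms of an optimal dual solution, which reduce the task to unweighted matching. This second step is available only for the extreme weight, and it depends on Edmonds' description of the matching polytope.

Later progress on graph matching also relies on optimality. Duan, Pettie and Su [DPS] find a minimum weight perfect matching in $O(m\sqrt n\log(nW))$ time. Recent preprints find a maximum cardinality matching in $n^{2+o(1)}$ time [LLZ] and in $(n+m)^{1+o(1)}$ time [OAI]. We replace the duality step of [CGS] by random sampling and an elimination procedure for polynomial matrices. This gives the following results.

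**Finding Perfect Matchings of Prescribed Weight.** This problem goes back to Papadimitriou and Yannakakis [PY], and it has randomized pseudo-polynomial algorithms [MVV, CGM]. One determinant computation [Sto] *decides* it in $\tilde O(Wn^\omega)$ time; see Sato and Yamaguchi [SY] for 0/1 weights. To *find* a matching one can fix the edges one at a time, which costs another factor of $n$. We know of no faster earlier method. We remove this factor (Corollary 14), so the theorem of [CGS] holds for the whole range of weights. Section 8 shows that both exponents are then conditionally optimal.

| Weight of the matching | Complexity of finding it | Author |
|---|---|---|
| minimum | $\tilde O(Wn^\omega)$ | Cygan, Gabow and Sankowski [CGS] |
| minimum | $O(m\sqrt n\log(nW))$ | Duan, Pettie and Su [DPS] |
| any | $\mathrm{poly}(n,W)$ | Mulmuley, Vazirani and Vazirani [MVV] |
| any | $\tilde O(Wn^{\omega+1})$ | self-reduction with [Sto]; cf. [SY] |
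| any | $\tilde O(Wn^\omega)$ | this paper |

*Table 1: Perfect matchings in general graphs.*

**Weighted Linear Matroid Parity.** Here we are given $m$ weighted pairs of vectors in dimension $n$, and we must choose pairs whose vectors are linearly independent. The problem contains both matching and linear matroid intersection. Our main result, Theorem 13, finds a solution of any prescribed size and weight in $\tilde O(Wn^\omega+mn^{\omega-1})$ field operations. For $W\le m/n$ this matches the unweighted bound of [CLL] up to logarithmic factors. For sparse vectors the second term drops to $m$. This helps even without weights: for graphic matroid parity we get $\tilde O(n^\omega+m)$, compared with $O(n^3)$ in [CLL] and $\tilde O(mn)$ in [GSt].

| Problem | Complexity | Author |
|---|---|---|
| unweighted parity | $O(mn^{\omega-1})$ | Cheung, Lau and Leung [CLL] |
| optimal weight, intersection only | $\tilde O(W^{1+\epsilon}mn^{\omega-1})$ | Harvey [H1] |
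| optimal weight parity | $\tilde O(Wmn^\omega)$ | Cheung, Lau and Leung [CLL] |
| optimal weight parity | $O(m^3n)$, deterministic | Iwata and Kobayashi [IK] |
| parity, any weight | $\tilde O(Wn^\omega+mn^{\omega-1})$ | this paper |
| parity, any weight, sparse vectors | $\tilde O(Wn^\omega+m)$ | this paper |

*Table 2: Linear matroid parity and intersection.*

**Disjoint Paths and Trees.** Yamaguchi [Y] reduced the shortest disjoint $\mathcal S$-paths problem to weighted matroid parity. We solve it in $\tilde O(Wn^\omega)$ time, extending the $O(n^\omega)$ bound of [CLL] for the unweighted case. We also find arborescences of prescribed weight [BP] in $\tilde O(Wn^\omega)$ time, and we extend the bound of Gabow and Sankowski [GSa] for optimal $f$-factors of simple graphs to every weight.

We do not obtain a faster algorithm for the special case of *minimum* weight perfect matching in graphs. In particular, we do not settle whether that case can be solved in almost-linear time.

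### 1.1 The Framework

Call a pair *allowed* if it lies in some solution. Following Rabin and Vazirani [RV], one can repeatedly take an allowed pair and contract it. Recomputing all allowed pairs after each contraction is too slow. So is testing all $m$ pairs in turn, since each test involves a polynomial of degree about $nW$. We avoid both costs with three ingredients.

1. The Baur–Strassen theorem gives all allowed pairs at once, as in [CGS].
2. Any list of $n$ pairs can be scanned greedily in $\tilde O(Wn^\omega)$ operations, contracting each pair that is still allowed when its turn comes.
3. If the list is a random sample of the allowed pairs, then in expectation at most half of the allowed pairs survive the scan.

So logarithmically many rounds suffice. The second ingredient combines the lazy elimination of Mucha and Sankowski [MS] and Harvey [H2] with elimination by kernel bases, which was developed for inverses and determinants of polynomial matrices [JV, ZLS2, LNZ]. The third is a sampling argument in the style of Clarkson [C] and of the filtering method [LMSV].

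Sections 2 and 3 give the tools and definitions. Section 4 presents the elimination procedure, and Section 5 derives the first two ingredients from it. Section 6 proves the main theorem. Applications and lower bounds are in Sections 7 and 8.

## 2 Preliminaries

We work over a field $\mathbb F$ and count field operations together with word-RAM bookkeeping. The constant $\omega>2$ is any exponent such that $n\times n$ matrices can be multiplied by a straight-line program of length $O(n^\omega)$. The notation $\tilde O$ hides factors polylogarithmic in $n$, $m$ and $W$, and we assume $W\ge1$. We write $[y^k]q$ for the coefficient of $y^k$ in a polynomial or Laurent series $q$.

**Linear Algebra Algorithms.** Two $\ell\times\ell$ matrices over $\mathbb F[y]$ of degree at most $d$, where $d\ge1$, can be multiplied by a straight-line program of length $\tilde O(\ell^\omega d)$ [CK]. Division of polynomials of degree $d$, and of power series to $d$ terms, takes $\tilde O(d)$ operations.

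A *shift* is a vector $s$ of non-negative integers, and $|s|$ is the sum of its entries. A polynomial matrix is *bounded by $s$* if, for every $j$, its $j$-th column has degree at most $s_j$. For a matrix $K$ without zero columns, define the shift $s\circ K$ by
$$(s\circ K)_l=\max\{s_j+\deg K_{jl}:K_{jl}\ne0\}.$$
If $X$ is bounded by $s$, then $XK$ is bounded by $s\circ K$.

**Theorem 1 (Zhou, Labahn and Storjohann [ZLS1]; see also [LNZ]).** *Let $X\in\mathbb F[y]^{a\times\ell}$ have full row rank, where $\ell/3\le a<\ell$. Suppose that $X$ is bounded by $s$, and let $D\ge\max(|s|,\ell)$. In $\tilde O(\ell^{\omega-1}D)$ operations one can deterministically compute $K\in\mathbb F[y]^{\ell\times(\ell-a)}$ of full column rank with $XK=0$ and $|s\circ K|\le|s|$.*

The matrix $K$ is an $s$-minimal kernel basis of $X$. We denote it by $\ker(X,s)$.

**Baur–Strassen Theorem.** We need the constructive form of this result.

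**Theorem 2 ([BS, Mor]).** *Given a division-free straight-line program of length $T$ that computes a polynomial in at most $T$ variables, all partial derivatives of that polynomial at a given point can be evaluated in $O(T)$ operations.*

**Schwartz–Zippel Lemma.** Our zero tests use the following fact.

**Lemma 3 ([Sch, Z]).** *Let $q$ be a non-zero polynomial of total degree $d$ over a field, and let $\Sigma$ be a finite subset of that field. If the variables are drawn independently and uniformly from $\Sigma$, then $q$ vanishes with probability at most $d/|\Sigma|$.*

All random field elements are drawn from a set $\Sigma\subseteq\mathbb F$ whose size is a sufficiently large polynomial in $n+m+W$. If $\mathbb F$ is too small, we pass to an extension of logarithmic degree. This preserves linear independence and costs a polylogarithmic factor. *With high probability* means with probability at least $1-(n+m)^{-c}$, for any chosen constant $c$.

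**Pfaffians.** A matrix $A$ is *alternating* if $v^TAv=0$ for every vector $v$. An alternating matrix of even order satisfies $\det A=\mathrm{Pf}(A)^2$. If $A$ is alternating, then so are $V^TAV$ and, when it exists, $A^{-1}$.

## 3 Definitions: Weighted Matroid Parity

A *line* $e$ is a pair $(b_e,c_e)$ of vectors in $\mathbb F^n$. For a list $B$ of lines, $U_B$ is the $n\times2|B|$ matrix with columns $b_e,c_e$ for $e\in B$. We call $B$ *independent* if $U_B$ has full column rank. It is a *base* if in addition $2|B|=n$.

The input consists of a set $E$ of $m$ lines with non-zero vectors, integral weights $w:E\to[-W,W]$, and integers $k$ and $r$ with $1\le r\le n/2$. We seek an independent set $B\subseteq E$ with $|B|=r$ and $w(B)=k$. Let $\|v\|_0$ be the number of non-zero entries of $v$, and put
$$\mu=\min\Big\{\sum_{e\in E}\|b_e\|_0\,\|c_e\|_0,\ \ mn^{\omega-1}\Big\}.$$
Vectors are given as lists of their non-zero entries. Adding $W$ to every weight and $rW$ to $k$ does not change the solutions. After renaming $W$, we therefore assume that the weights lie in $\{0,\dots,W\}$.

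Until Section 6.2 we take $n=2r$ and allow zero vectors. A *solution* is then a base of weight $k$, and we may assume $0\le k\le nW/2$. A list of lines is *extendable* if it has no repetitions and is contained in a solution. A line $e$ is *allowed* if $\{e\}$ is extendable.

Write $b\wedge c=bc^T-cb^T$. For any finite family of lines and variables $t_e$ we have the classical expansion [Lov, CGM]
$$\mathrm{Pf}\Big(\sum_e t_e\,b_e\wedge c_e\Big)=\sum_{|B|=n/2}\det(U_B)\prod_{e\in B}t_e. \tag{1}$$
The *symbolic matrix* of the instance is
$$A=\sum_{e\in E}x_e\,y^{w(e)}\,b_e\wedge c_e .$$
For a list $F$ of lines, not necessarily from $E$, define
$$p_F=\sum_{B\subseteq E,\ |B|=n/2-|F|}\det(U_F\mid U_B)\;y^{w(B)}\prod_{e\in B}x_e. \tag{2}$$
By (1), $p_\emptyset=\mathrm{Pf}(A)$. Every $p_F$ has degree at most $nW/2$ in $y$, and total degree at most $n/2$ in the variables $x_e$.

**Lemma 4.** *A list $F$ of lines from $E$ is extendable if and only if $[y^{k-w(F)}]p_F$ is a non-zero polynomial in the variables $x_e$.*

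*Proof.* Different sets $B$ give different monomials in (2), so no terms cancel. The term of $B$ is non-zero exactly when $F$ and $B$ together form a base. It contributes to the stated coefficient exactly when $w(F)+w(B)=k$. ∎

**Lemma 5.** *Substitute values from $\mathbb F$ for the $x_e$, and suppose that $A$ is then non-singular over $\mathbb F(y)$. For every list $F$ of lines,*
$$p_F^2=p_\emptyset^2\,\det\big(U_F^TA^{-1}U_F\big).$$

*Proof.* Give each position $f$ of the list a new variable $t_f$. Let $T$ be block diagonal with blocks $\begin{pmatrix}0&t_f\\-t_f&0\end{pmatrix}$. Then $U_FTU_F^T=\sum_f t_f\,b_f\wedge c_f$, and the matrix determinant lemma gives
$$\mathrm{Pf}(A+U_FTU_F^T)^2=\det(A)\,\det\big(I+T\,U_F^TA^{-1}U_F\big).$$
Compare the coefficients of $\prod_f t_f^2$. By (1), the Pfaffian on the left has degree at most one in each $t_f$, and its coefficient of $\prod_f t_f$ is $p_F$. So the left side gives $p_F^2$. On the right, the part of total degree $2|F|$ in the $t_f$ is $\det(A)\det(T)\det(U_F^TA^{-1}U_F)$, and $\det T=\prod_f t_f^2$. ∎

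## 4 Online Elimination in Polynomial Matrices

The matrices in this section have columns of very different degrees, and we control only the sum of these degrees. We first show that such matrices can be multiplied quickly. The bound is from [ZLS1]. We include a proof because we need the computation to be a straight-line program.

**Lemma 6.** *Let $K\in\mathbb F[y]^{\ell\times b}$ have no zero column, where $b\le\ell$. Let $s$ be a shift and $D\ge\max(|s|,|s\circ K|,\ell)$. For every $X\in\mathbb F[y]^{a\times\ell}$ bounded by $s$, where $a\le\ell$, the product $XK$ can be computed from the coefficients of $X$ by a straight-line program of length $\tilde O(\ell^{\omega-1}D)$. The program depends only on $a$, $s$ and $K$, and it can be constructed within the same bound.*

*Proof.* Let $d=\lceil D/\ell\rceil$ and $s'=s\circ K$. A number has class $0$ if it is at most $d$, and class $i\ge1$ if it lies in $(2^{i-1}d,2^id]$. Each of $s$ and $s'$ has at most $\ell_i=2\ell/2^i$ entries of class $i$. In particular, only $O(\log\ell)$ classes occur.

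Let $X_i$ consist of the columns $j$ of $X$ for which $s_j$ has class $i$. Let $K_{ii'}$ be the submatrix of $K$ on the corresponding rows and on the columns $l$ for which $s'_l$ has class $i'$. It suffices to compute all products $X_iK_{ii'}$.

A non-zero entry $K_{jl}$ satisfies $s_j+\deg K_{jl}\le s'_l$. So $K_{ii'}=0$ unless $i\le i'$, and $K_{ii'}$ has degree at most $2^{i'}d$. Expand each column of $K_{ii'}$ in powers of $y^{2^id}$. This replaces the column by at most $2^{i'-i}+1$ columns of degree less than $2^id$, giving at most $2\ell_i$ columns in total.

The matrix $X_i$ has at most $\ell$ rows and degree at most $2^id$. Hence $X_iK_{ii'}$ can be assembled from $O(2^i)$ products of square matrices of order $\lceil\ell_i\rceil$ and degree at most $2^id$. Since $\omega\ge2$, these cost
$$\tilde O(2^i\cdot\ell_i^\omega\cdot2^id)\le\tilde O(\ell^\omega d)=\tilde O(\ell^{\omega-1}D).$$
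No step branches on a coefficient of $X$. ∎

Divide the rows and columns of a $2h\times2h$ matrix into $h$ consecutive *blocks* of size two. For a set $I$ of blocks, $X[I]$ denotes the rows of $X$ in these blocks.

Let $P,Q\in\mathbb F[y]^{2h\times2h}$, with $P$ non-singular. A *sweep* of $(P,Q)$ is the following interactive process. Start with $R=P$. For $i=1,\dots,h$:

- the caller is shown the $i$-th diagonal $2\times2$ block $S_i$ of $QR^{-1}$;
- if $S_i$ is non-singular, the caller may *accept* block $i$, which replaces $R[i]$ by $Q[i]$.

The matrix $R$ stays non-singular. Indeed, if $R'$ results from accepting block $i$, then $R'R^{-1}$ agrees with the identity outside block row $i$, and its $i$-th diagonal block is $S_i$.

Algorithm 1 carries out a sweep. The initial call is $\mathrm{Sweep}(\{1,\dots,h\},P,Q,s)$.

> **Algorithm 1.** $\mathrm{Sweep}(I,\bar P,\bar Q,s)$ processes an interval $I$ of blocks. The rows of $\bar P$ and $\bar Q$ are indexed by the blocks in $I$.
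>
> 1. If $I=\{i\}$, show the caller $(P_i,Q_i)=(\bar P,\bar Q)$, record its decision, and return.
> 2. Split $I$ into a first half $I_1$ and a second half $I_2$.
> 3. Let $K_1=\ker(\bar P[I_2],s)$. Call $\mathrm{Sweep}(I_1,\ \bar P[I_1]K_1,\ \bar Q[I_1]K_1,\ s\circ K_1)$.
> 4. Form $X$ by taking, for each $i\in I_1$, the rows $\bar Q[i]$ if $i$ was accepted and $\bar P[i]$ otherwise.
> 5. Let $K_2=\ker(X,s)$. Call $\mathrm{Sweep}(I_2,\ \bar P[I_2]K_2,\ \bar Q[I_2]K_2,\ s\circ K_2)$.

**Theorem 7.** *Let $P$ and $Q$ be bounded by $s$, and let $D\ge\max(|s|,2h)$. Algorithm 1 performs a sweep in $\tilde O(h^{\omega-1}D)$ operations. It presents each block as $S_i=Q_iP_i^{-1}$, where $P_i$ and $Q_i$ have degree at most $D$.*

*If the caller accepts nothing, then the $P_i$ do not depend on $Q$. In that case all the $Q_i$ are computed from $Q$ by a straight-line program that depends only on $P$ and $s$. Its length and construction time obey the same bound.*

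*Proof.* We claim that at the start of every call there is a $2h\times2|I|$ matrix $N$ of full column rank such that
$$R[\{1,\dots,h\}\setminus I]\,N=0,\qquad \bar P=P[I]\,N,\qquad \bar Q=Q[I]\,N. \tag{3}$$
We also claim that $\bar P$ and $\bar Q$ are bounded by the shift of the call, and that this shift has sum at most $D$. The matrix $N$ is used only in the analysis. In the initial call it is the identity.

Suppose the claims hold for a call. The rows of $R$ outside $I$ do not change during the call, and $RN$ always has full column rank. So the square matrix $R[I]N$ is non-singular throughout the call.

In Step 3 no block of $I$ has been processed, so $\bar P[I_2]=R[I_2]N$. This matrix has full row rank, and Theorem 1 gives $K_1$ with $2|I_1|$ columns. Then $NK_1$ satisfies (3) for $I_1$. In Step 5 we have $X=R[I_1]N$ for the current $R$. This matrix also has full row rank, and $NK_2$ satisfies (3) for $I_2$. In both cases the new matrices are bounded by the new shift, and Theorem 1 says that its sum has not increased. This proves the claims.

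Consider a call with $I=\{i\}$, and let $J_i$ be the $i$-th block column of the identity. By (3), $RN=J_i\bar P$. Therefore
$$S_i=Q[i]\,R^{-1}J_i=Q[i]\,N\bar P^{-1}=\bar Q\bar P^{-1}.$$

Apart from its recursive calls, a call costs $\tilde O(|I|^{\omega-1}D)$ by Theorem 1 and Lemma 6. The intervals at one depth of the recursion are disjoint, and $\omega-1\ge1$. So each of the $O(\log h)$ depths costs $\tilde O(h^{\omega-1}D)$.

If nothing is accepted, every kernel is computed from rows of $\bar P$ alone. The matrices $\bar Q$ then undergo only row selections and the multiplications of Lemma 6. This proves the last assertion. ∎

## 5 Algebraic Tools

In this section the $x_e$ have fixed values in $\mathbb F$. The resulting matrix $A\in\mathbb F[y]^{n\times n}$ is given explicitly and is non-singular.

### 5.1 Scanning a List of Lines

**Lemma 8.** *Let $f_1,\dots,f_h$ be lines, where $1\le h\le n$. The following process can be carried out in $\tilde O(Wn^\omega)$ operations. Start with $F=\emptyset$. At step $i$ the caller receives*
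$$\rho_i=\pm\,p_{F+f_i}/p_F$$
*as a quotient of polynomials of degree $O(nW)$. If $\rho_i\ne0$, the caller may append $f_i$ to $F$.*

*Proof.* Let $U=U_{(f_1,\dots,f_h)}$ and $G=U^TA^{-1}U$. We first write $G$ as a matrix fraction. Apply Theorem 1 to $(A\mid-U)$ with the shift $s=(W,\dots,W)$. This gives a matrix $K$ with $2h$ columns and $|s\circ K|\le3nW$. Let $K'$ be its first $n$ rows and $P$ its last $2h$ rows, so that $AK'=UP$.

If $Pv=0$, then $K'v=0$, and hence $v=0$. So $P$ is non-singular. Compute $Q=U^TK'=(U^T\mid0)K$ by Lemma 6. Then $QP^{-1}=G$, and both $P$ and $Q$ are bounded by $s\circ K$.

Run a sweep of $(P,Q)$, accepting block $i$ exactly when the caller appends $f_i$. By Theorem 7 with $D=3nW$, this costs $\tilde O(Wn^\omega)$. We show that the upper right entry of $S_i$ can serve as $\rho_i$.

At step $i$ we have $R=\Lambda P$, where $\Lambda$ is the identity with its block rows in $F$ replaced by those of $G$. Thus $QR^{-1}=G\Lambda^{-1}$. Let $V$ be the $i$-th block column of $\Lambda^{-1}$. The equation $\Lambda V=J_i$ says that
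$$V[i]=I_2,\qquad (GV)[F]=0,\qquad V[j]=0\ \text{ for all other blocks } j\notin F.$$
We always have $p_F\ne0$, so the principal submatrix $G_{FF}$ is non-singular by Lemma 5. It follows that $V[F]=-G_{FF}^{-1}G_{Fi}$ and
$$S_i=(GV)[i]=G_{ii}-G_{iF}G_{FF}^{-1}G_{Fi}.$$
This is a Schur complement, so Lemma 5 gives $\det S_i=p_{F+f_i}^2/p_F^2$.

The same equations give $S_i=V^TGV$, so $S_i$ is alternating. The determinant of an alternating $2\times2$ matrix is the square of its upper right entry. Hence that entry is $\pm p_{F+f_i}/p_F$, and $S_i$ is non-singular exactly when the entry is non-zero. Extracting it from $Q_iP_i^{-1}$ costs $\tilde O(nW)$ per step. ∎

The same procedure computes the Pfaffian over any field, without taking square roots.

**Corollary 9.** *A non-zero constant multiple of $p_\emptyset$ can be computed in $\tilde O(Wn^\omega)$ operations. The computation fails with probability at most $n^2/|\Sigma|$, and a failure is detected.*

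*Proof.* Choose $n/2$ lines with random entries, and let $F_i$ consist of the first $i$ of them. Regard $\det(U_{F_i}^TA^{-1}U_{F_i})$ as a polynomial over $\mathbb F(y)$ in these entries. It has degree at most $2n$. It is non-zero, because the non-degenerate alternating form $A^{-1}$ has a symplectic basis. By Lemmas 3 and 5, all the $p_{F_i}$ are non-zero with probability at least $1-n^2/|\Sigma|$.

Apply Lemma 8 and append every line, reporting failure if some $\rho_i$ is zero. The last polynomial $p_{F_{n/2}}=\det U_{F_{n/2}}$ is a non-zero constant. Put $q_{n/2}=1$, and compute $q_{i-1}=q_i/\rho_i$ for $i=n/2,\dots,1$. Each $q_i$ is a non-zero constant multiple of $p_{F_i}$, so it is a polynomial of degree at most $nW/2$. Each step therefore costs $\tilde O(nW)$. Return $q_0$. ∎

### 5.2 Computing the Allowed Lines

For a single line $e$, Lemma 5 gives
$$p_{\{e\}}=\pm\,p_\emptyset\;b_e^TA^{-1}c_e. \tag{4}$$
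The matrix $p_\emptyset A^{-1}$ may have $\Theta(Wn^3)$ coefficients, so we cannot write it down. By Lemma 4, we need only $W+1$ of its coefficient matrices.

**Lemma 10.** *Given a non-zero constant multiple $p$ of $p_\emptyset$, the matrices*
$$H_j=[y^{k-j}]\,(pA^{-1}),\qquad j=0,\dots,W,$$
*can be computed in $\tilde O(Wn^\omega)$ operations.*

*Proof.* Let $Z=\sum_{j=0}^WZ_jy^j$, where the entries of the $n\times n$ matrices $Z_j$ are variables. Consider the linear form
$$\lambda(Z)=[y^k]\,\big(p\cdot\mathrm{tr}(ZA^{-1})\big)=\sum_{j=0}^W\mathrm{tr}(Z_jH_j).$$
Its derivative with respect to $(Z_j)_{uv}$ is $(H_j)_{vu}$. By Theorem 2, it suffices to construct a straight-line program for $\lambda$ in $\tilde O(Wn^\omega)$ operations.

Apply Theorem 7 to $(P,Q)=(A,Z)$ with $s=(W,\dots,W)$ and $D=nW$, accepting nothing. This yields explicit matrices $P_i$, and a straight-line program that computes the $Q_i$ from $Z$. The diagonal blocks of $ZA^{-1}$ are the $Q_iP_i^{-1}$, so
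$$\lambda(Z)=\sum_{i=1}^{n/2}[y^k]\Big(\frac{p}{\det P_i}\cdot\mathrm{tr}(Q_i\,\mathrm{adj}\,P_i)\Big).$$
The Laurent series of $p/\det P_i$ at $y=0$ does not depend on $Z$, and its lowest exponent is at least $-2D$. As $k\le D$, we can precompute all its terms up to $y^k$ in $\tilde O(D)$ operations. Each summand then adds $\tilde O(D)$ instructions to the program, for a total of $\tilde O(Wn^2)$. ∎

## 6 Matroid Parity with Prescribed Weight

### 6.1 Sampling Allowed Lines

The next lemma is purely combinatorial. For an extendable set $F$, let $L(F)$ be the set of lines $e\notin F$ such that $F+e$ is extendable. Thus $L(\emptyset)$ is the set of allowed lines, and $L(F)$ is empty exactly when $F$ is a solution.

**Lemma 11.** *Suppose that a solution exists. Draw $f_1,\dots,f_n$ independently and uniformly from $L(\emptyset)$. Starting from $F=\emptyset$, append each $f_i$ in turn if $f_i\in L(F)$. The final set $F$ satisfies $\mathbb E\,|L(F)|\le|L(\emptyset)|/2$.*

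*Proof.* Let $F_i$ be the set after step $i$. Subsets of extendable sets are extendable, so $L(F_0)\supseteq L(F_1)\supseteq\dots\supseteq L(F_n)$. Given the earlier draws, step $i$ appends its line with probability $|L(F_{i-1})|/|L(\emptyset)|$. At most $n/2$ lines are ever appended. Therefore
$$\frac n2\ \ge\ \mathbb E\,|F_n|\ =\ \sum_{i=1}^n\frac{\mathbb E\,|L(F_{i-1})|}{|L(\emptyset)|}\ \ge\ n\cdot\frac{\mathbb E\,|L(F_n)|}{|L(\emptyset)|}.\qquad∎$$

### 6.2 The Final Algorithm

We return to general $r\le n/2$. Only the following two operations involve the vectors of all $m$ lines.

**Lemma 12.** *Each of these tasks takes $O(Wn^\omega+\mu)$ operations:*

1. *forming $A$ from given values of the $x_e$;*
2. *computing $b_e^TC_{w(e)}c_e$ for all $e\in E$, given $C_0,\dots,C_W\in\mathbb F^{n\times n}$.*

*Proof.* Working entry by entry, each task costs $O(Wn^2+\sum_e\|b_e\|_0\|c_e\|_0)$.

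Alternatively, split $E$ into at most $W+1+m/n$ groups, each consisting of at most $n$ lines of equal weight. For one group, $\sum x_eb_ec_e^T$ is a single matrix product. So is the collection of vectors $C_{w(e)}c_e$. The total cost is $O(Wn^\omega+mn^{\omega-1})$. We use the cheaper method. ∎

The algorithm maintains a partial solution $M$ and a linear map $\pi:\mathbb F^n\to\mathbb F^{n'}$, where $n'=2(r-|M|)$. The *residual instance* has lines $(\pi b_e,\pi c_e)$, the original weights, and target $k'=k-w(M)$. Its symbolic matrix is $\pi A\pi^T$. We never apply $\pi$ to all the lines, since that would destroy sparsity. In the algorithm, $p_F$ and $H_j$ refer to the residual instance.

> **Algorithm 2.** Finds an independent set of $r$ lines of weight $k$.
>
> 1. Let $M=\emptyset$, and let $\pi$ be a random $2r\times n$ matrix.
> 2. Repeat the following round $\lceil(c+2)\log_2(n+m)\rceil$ times.
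>    - (a) Choose fresh random values for the $x_e$ and form $A'=\pi A\pi^T$. Check that $A'$ is non-singular at a random value of $y$. Compute a multiple $p$ of $\mathrm{Pf}(A')$ by Corollary 9, and check that $[y^{k'}]p\ne0$. If any of this fails, return "none".
>    - (b) Compute $H_0,\dots,H_W$ by Lemma 10. Let $L=\{e:\ b_e^T(\pi^TH_{w(e)}\pi)c_e\ne0\}$. If $L=\emptyset$, return "none".
>    - (c) Draw $f_1,\dots,f_{n'}$ independently and uniformly from $L$. Set $F=\emptyset$ and $q=p$.
>    - (d) Scan the images of $f_1,\dots,f_{n'}$ under $\pi$ using Lemma 8. At step $i$, if $[y^{k'-w(F)-w(f_i)}](q\rho_i)\ne0$, append $f_i$ to $F$ and replace $q$ by $q\rho_i$.
>    - (e) Add $F$ to $M$. If $|M|=r$, return $M$. Otherwise replace $\pi$ by $\tau\pi$, where $\tau:\mathbb F^{n'}\to\mathbb F^{n'-2|F|}$ is a surjective linear map whose kernel is the column space of $\pi U_F$.
> 3. Return "none".

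**Theorem 13.** *Given $m$ lines in $\mathbb F^n$ with integral weights in $[-W,W]$, and integers $r$ and $k$, Algorithm 2 uses $\tilde O(Wn^\omega+\mu)$ operations. Any set that it returns is an independent set of $r$ lines of weight $k$. If such a set exists, the algorithm returns one with high probability.*

*Within the same bound one can, with high probability, list all weights attained by independent sets of $r$ lines. In particular, one can find such a set of minimum or maximum weight.*

*Proof.* **Running time.** There are $O(\log(n+m))$ rounds. Forming $A$ and evaluating the tests that define $L$ cost $O(Wn^\omega+\mu)$ by Lemma 12. Computing $\pi A\pi^T$ and the matrices $\pi^TH_j\pi$ takes $O(W)$ matrix products. Lemma 8, Corollary 9 and Lemma 10 cost $\tilde O(Wn^\omega)$.

In Step (d), $q$ is always a non-zero constant multiple of $p_F$. Hence $q\rho_i$ is a non-zero constant multiple of $p_{F+f_i}$, and it is computed in $\tilde O(nW)$ operations. The remaining linear algebra is over $\mathbb F$ and costs $O(n^\omega+Wn^2)$.

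**Validity of the output.** By Lemma 4, Step (d) appends $f_i$ only if $F+f_i$ is extendable in the residual instance. So $\pi U_F$ has full column rank, and $\tau$ exists. A set $B$ is a solution of the next residual instance exactly when $B$ is disjoint from $F$ and $F\cup B$ is a solution of the current one. By induction, a returned set $M$ has weight $k$ and is a base under the initial map $\pi$. It is therefore independent in $\mathbb F^n$.

**Success probability.** Suppose that $B^*$ is an independent set of $r$ lines of weight $k$. Then $\det(\pi U_{B^*})$ is a non-zero polynomial of degree $2r$ in the entries of $\pi$. So the first residual instance has a solution with probability at least $1-n/|\Sigma|$. Assume that it does.

Consider the *ideal* process, in which Step (a) never fails, $L$ is the true set of allowed lines, and Step (d) tests extendability exactly. After a round that selects $F$, the allowed lines of the next residual instance are exactly $L(F)$. By Lemma 11, the expected number of allowed lines after $j$ rounds is at most $m2^{-j}$. Until the process finishes, this number is at least one. So it fails to finish within the stated number of rounds with probability at most $(n+m)^{-c-1}$.

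Now couple the algorithm with the ideal process, and suppose that they agree at the start of a round. Draw the ideal sample first. This fixes at most $m+n+1$ extendability questions: one for the empty set, one for each line, and one for each step of the ideal scan. These questions do not depend on the fresh values $x_e$.

By Lemmas 3 and 4, the corresponding coefficient answers each question wrongly with probability at most $n/|\Sigma|$. By (4), these coefficients are the quantities that the algorithm tests, up to non-zero constants. If the answer for the empty set is correct, then $A'$ is non-singular. In that case its evaluation at a random $y$ is singular with probability at most $nW/|\Sigma|$, and Corollary 9 fails with probability at most $n^2/|\Sigma|$.

So the two processes diverge in a given round with probability $O(n(n+m+W)/|\Sigma|)$. A union bound over the rounds proves the claim.

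**All attainable weights.** Compute $p$ as in the first round, and list the exponents of its non-zero terms. By (2), every listed exponent is attainable. By the estimates above, each of the $O(nW)$ attainable weights is missed with probability $O(n(n+W)/|\Sigma|)$. A union bound completes the proof. ∎

## 7 Applications

In the graph problems below we work over a prime field of polynomial size. A field operation then takes polylogarithmic time.

**Perfect Matchings.** Represent an edge $uv$ by the unit vectors of $u$ and $v$. The independent sets of lines are exactly the matchings, and $\mu\le m\le n^2$. Theorem 13 gives the following.

**Corollary 14.** *Let $G$ be a simple $n$-vertex graph with integral weights in $[-W,W]$. For any $r$ and $k$, a matching with $r$ edges and weight $k$, if one exists, can be found in $\tilde O(Wn^\omega)$ time with high probability. All attainable weights can be listed within the same bound.*

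Taking $r=n/2$ and the smallest attainable $k$ recovers the matching theorem of [CGS].

**Intersections, Trees and Factors.** These problems have standard representations by lines.

**Corollary 15.** *With high probability, each of the following can be found with any prescribed attainable weight, or with minimum weight:*

1. *a common independent set of given size of two matroids represented by $n\times m$ matrices, in $\tilde O(Wn^\omega+mn^{\omega-1})$ field operations;*
2. *a forest consisting of a given number of pairs, chosen from $m$ disjoint pairs of edges on $n$ vertices, in $\tilde O(Wn^\omega+m)$ time;*
3. *a spanning arborescence with a given root in a simple $n$-vertex digraph, in $\tilde O(Wn^\omega)$ time;*
4. *an $f$-factor of a simple graph with $f\ge1$, in $\tilde O(W\phi^\omega)$ time, where $\phi=\sum_vf(v)$.*

*Proof.* For (1), discard the elements that have a zero column. If $u_e$ and $v_e$ are the two columns of element $e$, take $b_e=(u_e,0)$ and $c_e=(0,v_e)$.

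For (2), use the signed incidence vectors of the two edges in a pair. Then $\mu\le4m$.

For (3), delete the arcs that enter the root. Use the construction of (1) with $r=n-1$, where $u_e$ is the signed incidence vector of $e$ and $v_e$ is the unit vector of its head. Then $\mu=O(n^2)$.

For (4), give each vertex $v$ its own $f(v)$ coordinates, and give the edges distinct field elements $\alpha_e$. For $e=uv$, let $b_e$ be $(1,\alpha_e,\dots,\alpha_e^{f(u)-1})$ in the coordinates of $u$ and zero elsewhere. Define $c_e$ in the same way at $v$. By the Vandermonde determinant, the bases are exactly the $f$-factors. Also $\mu\le\sum_{uv\in E}f(u)f(v)\le\phi^2$. ∎

**Shortest Disjoint $\mathcal S$-Paths.** Let $T$ be a set of terminals in a graph $G$, and let $\mathcal S$ be a partition of $T$ into classes. An *$\mathcal S$-path* joins terminals of different classes and has no terminal in its interior. We use Schrijver's linear representation [Schr] and a padding construction following Yamaguchi [Y].

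**Corollary 16.** *Let $G$ be a simple $n$-vertex graph with edge lengths in $\{0,\dots,W\}$. For any $q$, a family of $q$ vertex-disjoint $\mathcal S$-paths of minimum total length, if one exists, can be found in $\tilde O(Wn^\omega)$ time with high probability.*

*Proof.* We may assume $2q\le|T|$. Add $|T|-2q$ dummy terminals, which form one new class, and join each of them to all of $T$. Add two further terminals $a$ and $a'$, each in its own class. Join $a$ to $a'$ and to every non-terminal. All new edges have length zero. Let $V^+$ and $T^+$ be the new sets of vertices and terminals. Note that $|T^+|$ is even.

Label the classes by distinct non-zero field elements. To a non-terminal $v$ assign a pair of unknowns $\varphi_v=(\xi_v,\eta_v)$. To a terminal $v$ with label $\gamma$ assign $\varphi_v=(\xi_v,\gamma\xi_v)$. There are $2|V^+|-|T^+|=O(n)$ unknowns. The line of an edge $uv$ consists of the two coordinates of $\varphi_u-\varphi_v$, viewed as linear forms. Each form has two non-zero coefficients, so $\mu=O(n^2)$.

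A set $B$ of $|V^+|-|T^+|/2$ edges is a base exactly when the equations $\varphi_u=\varphi_v$, for $uv\in B$, have only the zero solution. This holds exactly when every component of $(V^+,B)$ contains terminals of two different classes. Since $(V^+,B)$ has at least $|T^+|/2$ components, each component of a base contains exactly two terminals.

In a base, the component of $a'$ contains $a$, and the component of each dummy contains one terminal of $T$. The other $2q$ terminals of $T$ lie in $q$ components. These components contain $q$ disjoint $\mathcal S$-paths of $G$, of total length at most $w(B)$.

Conversely, take $q$ disjoint $\mathcal S$-paths. Match the unused terminals of $T$ to the dummies, attach the unused non-terminals to $a$, and add the edge $aa'$. This gives a base of the same total length. So a minimum weight base, found by Theorem 13, yields an optimal family of paths. ∎

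## 8 Optimality of the Exponents

For perfect matchings of prescribed weight, both factors in $Wn^\omega$ are conditionally necessary, even for the decision problem. The two reductions are elementary, and we include them for completeness.

We use the following result of Abboud, Bringmann, Hermelin and Shabtay [ABHS]. Assuming the Strong Exponential Time Hypothesis (SETH), for every $\epsilon>0$ there is $\delta>0$ such that Subset Sum with $\nu$ items and target $t$ cannot be solved in $O(t^{1-\epsilon}2^{\delta\nu})$ time. For randomized algorithms we assume the randomized form of SETH.

**Theorem 17.** *Consider deciding whether an $n$-vertex bipartite graph with weights in $\{0,\dots,W\}$ has a perfect matching of weight $k$.*

1. *Under SETH, this cannot be done in $W^{1-\epsilon}n^{O(1)}$ time for any $\epsilon>0$.*
2. *If it can be done in $O(n^\beta)$ time for $W=1$, where $\beta\ge2$, then a triangle in an $n$-vertex graph can be detected in $O(n^\beta)$ time.*

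*Proof.* For (1), take items $a_1,\dots,a_\nu\le t$. Build $\nu$ disjoint 4-cycles. In the $i$-th cycle, give one edge weight $a_i$ and the others weight zero. The weights of the perfect matchings are exactly the subset sums. Here $n=4\nu$ and $W\le t$, so the claim follows from [ABHS].

For (2), take a graph $H$ and create two copies $v,v'$ of each vertex. Add the edge $vv'$ with weight zero. For every edge $uv$ of $H$, add $uv'$ and $vu'$ with weight one. A perfect matching of weight three is a permutation that moves exactly three vertices, each along an edge of $H$. Such a permutation is a 3-cycle, so it exists exactly when $H$ has a triangle. ∎

## References

[ABHS] A. Abboud, K. Bringmann, D. Hermelin, D. Shabtay. SETH-based lower bounds for Subset Sum and Bicriteria Path. SODA 2019.

[BP] F. Barahona, W. R. Pulleyblank. Exact arborescences, matchings and cycles. *Discrete Appl. Math.*, 1987.

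[BS] W. Baur, V. Strassen. The complexity of partial derivatives. *Theoret. Comput. Sci.*, 1983.

[C] K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *J. ACM*, 1995.

[CGM] P. M. Camerini, G. Galbiati, F. Maffioli. Random pseudo-polynomial algorithms for exact matroid problems. *J. Algorithms*, 1992.

[CGS] M. Cygan, H. N. Gabow, P. Sankowski. Algorithmic applications of Baur-Strassen's theorem: shortest cycles, diameter and matchings. arXiv:1204.1616, 2012.

[CK] D. G. Cantor, E. Kaltofen. On fast multiplication of polynomials over arbitrary algebras. *Acta Inform.*, 1991.

[CLL] H. Y. Cheung, L. C. Lau, K. M. Leung. Algebraic algorithms for linear matroid parity problems. *ACM Trans. Algorithms*, 2014.

[DPS] R. Duan, S. Pettie, H.-H. Su. Scaling algorithms for weighted matching in general graphs. *ACM Trans. Algorithms*, 2018.

[GSa] H. N. Gabow, P. Sankowski. Algebraic algorithms for b-matching, shortest undirected paths, and f-factors. arXiv:1304.6740, 2013.

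[GSt] H. N. Gabow, M. Stallmann. Efficient algorithms for graphic matroid intersection and parity. ICALP 1985.

[H1] N. J. A. Harvey. An algebraic algorithm for weighted linear matroid intersection. SODA 2007.

[H2] N. J. A. Harvey. Algebraic algorithms for matching and matroid problems. *SIAM J. Comput.*, 2009.

[IK] S. Iwata, Y. Kobayashi. A weighted linear matroid parity algorithm. STOC 2017.

[JV] C.-P. Jeannerod, G. Villard. Essentially optimal computation of the inverse of generic polynomial matrices. *J. Complexity*, 2005.

[LLZ] G. Z. Li, J. Li, J. Zhang. Maximum cardinality matching in $n^{2+o(1)}$ time. arXiv:2610.40591, 2026.

[LMSV] S. Lattanzi, B. Moseley, S. Suri, S. Vassilvitskii. Filtering: a method for solving graph problems in MapReduce. SPAA 2011.

[LNZ] G. Labahn, V. Neiger, W. Zhou. Fast, deterministic computation of the Hermite normal form and determinant of a polynomial matrix. *J. Complexity*, 2017.

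[Lov] L. Lovász. On determinants, matchings, and random algorithms. FCT 1979.

[Mor] J. Morgenstern. How to compute fast a function and all its derivatives. *SIGACT News*, 1985.

[MS] M. Mucha, P. Sankowski. Maximum matchings via Gaussian elimination. FOCS 2004.

[MVV] K. Mulmuley, U. V. Vazirani, V. V. Vazirani. Matching is as easy as matrix inversion. *Combinatorica*, 1987.

[OAI] OpenAI. Almost-linear-time maximum-cardinality matching in general graphs. Preprint, github.com/openai/math, 2026.

[PY] C. H. Papadimitriou, M. Yannakakis. The complexity of restricted spanning tree problems. *J. ACM*, 1982.

[RV] M. O. Rabin, V. V. Vazirani. Maximum matchings in general graphs through randomization. *J. Algorithms*, 1989.

[Sch] J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. *J. ACM*, 1980.

[Schr] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.

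[Sto] A. Storjohann. High-order lifting and integrality certification. *J. Symbolic Comput.*, 2003.

[SY] R. Sato, Y. Yamaguchi. Exact matching in matrix multiplication time. Preprint, 2025.

[Y] Y. Yamaguchi. Shortest disjoint $\mathcal S$-paths via weighted linear matroid parity. ISAAC 2016.

[Z] R. Zippel. Probabilistic algorithms for sparse polynomials. EUROSAM 1979.

[ZLS1] W. Zhou, G. Labahn, A. Storjohann. Computing minimal nullspace bases. ISSAC 2012.

[ZLS2] W. Zhou, G. Labahn, A. Storjohann. A deterministic algorithm for inverting a polynomial matrix. *J. Complexity*, 2015.
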